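# Infinite Cascades of Fold-Flip Bifurcations in Coupled Non-Identical Logistic Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Terminal points of Feigenbaum critical lines are studied analytically for two linearly coupled logistic maps with independent control parameters. For a dense set of couplings in $(-1,1)$, the parameter plane is proved to contain a point at which two Feigenbaum lines end and an infinite sequence of fold-flip points accumulates. The scaling constants are found exactly: Feigenbaum's $\delta$ along the line of symmetry and $\delta^{3/2}$ across it. This criticality differs from the C-type, for which such sequences have been observed numerically.

## 1. Introduction

How does a Feigenbaum critical line end, and what happens to the period-doubling lines that accumulate on it? For two coupled non-identical logistic maps this question was studied by Kuznetsov, Sataev and Sedova [1]. At coupling $\varepsilon=0.4$ they computed eight successive fold-flip points, where a cycle has multipliers $-1$ and $+1$. They attributed the apparent limit to C-type criticality, which is governed by a two-cycle of the renormalization group (RG) [2,3]. Similar sequences were later computed for coupled Hénon maps [4].

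The rigorous results concern the RG equation itself. Its FS-type fixed point, in which one variable accumulates sums along a Feigenbaum orbit [3], was established in [5]. The existence of the C-type two-cycle was proved by Rahman, Pickett and Burbanks [6]. These theorems do not show that a given system has a terminal point, and we know of no proof of an infinite fold-flip cascade at the end of a Feigenbaum line in an explicit family.

In the present paper such a proof is given for the system of [1], at a dense set of couplings. Our starting point is the work of Kim and Kook [7,8] on identical maps. They found that in-phase critical segments end where the transverse multiplier becomes $1$, and that the corresponding RG eigenvalue is $2$. We show that a mismatch of the control parameters unfolds suitable points of this kind into a fold-flip cascade and a pair of Feigenbaum lines.

The points obtained are not of C-type, and the particular point computed in [1] is not treated here. We use the known one-dimensional RG theory [9,10]; no new computation is involved.

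## 2. Structure of periodic windows near the line of symmetry

We consider the system

$$x'=\lambda_1-x^2+\varepsilon(x-y),\qquad y'=\lambda_2-y^2+\varepsilon(y-x).\tag{1}$$

In terms of $u=(x+y)/2$, $v=(x-y)/2$, $\lambda=(\lambda_1+\lambda_2)/2$ and $\beta=(\lambda_1-\lambda_2)/2$ it reads

$$u'=\lambda-u^2-v^2,\qquad v'=\beta+2(\varepsilon-u)v.\tag{2}$$

Let $g$ be the Feigenbaum function, $\alpha=-2.5029\ldots$ and $\delta=4.6692\ldots$ its constants, and $g_\tau$ the universal family recalled in Section 3. We call a parameter value a *Feigenbaum point* if the successively doubled return maps, in suitable coordinates and with a rescaled parameter $\tau$, converge to $(g_\tau(u),0)$. Such a point is the limit of a cascade of doublings of stable cycles with ratio $\delta$.

**Theorem.** *Every open interval $I\subset(-1,1)$ contains a coupling $\varepsilon_*$ for which there are a number $\lambda_*$, an integer $p_*$ and constants $C_1,C_2,C_3>0$ with the following properties.*

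*(i) For every large $n$, system (1) has a cycle of period $p_*2^n$ with multipliers $-1$ and $+1$ at two symmetric points $FF_n^\pm$, where*

$$\lambda_*-\lambda=C_1\delta^{-n}(1+o(1)),\qquad \beta=\pm C_2\delta^{-3n/2}(1+o(1)).$$

*At each of them a line of period-doubling of a stable cycle terminates. Each $FF_n^\pm$ persists under small changes of $\varepsilon$.*

*(ii) These period-doubling lines converge to two analytic lines of Feigenbaum points,*

$$\beta=\pm C_3(\lambda_*-\lambda)^{3/2}(1+o(1)),\qquad \lambda\uparrow\lambda_*.$$

*(iii) The common end $(\lambda_*,0)$ of the two lines is not a Feigenbaum point. There the rescaled return maps converge to $(g(u),v)$.*

In particular, for every $k$, an open dense set of couplings in $(-1,1)$ has at least $k$ successive fold-flip points.

The terminal points will be found in windows of long period near $\lambda=2$. We first construct these windows and compute their return maps. The one-dimensional part of this computation is classical [11].

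### 2.1. Choice of the windows

Put $f(u)=2-u^2$. Its periodic points with negative multiplier are dense in $[-2,2]$. Choose one, $y_0\in I\setminus\{0\}$, with period $q$ and multiplier $-2^q$, and let $y_i=f^i(y_0)$ for $i>0$. Continue the orbit backwards by $y_{i-1}=-\sqrt{2-y_i}$, with one exception: if $y_0>0$, take $y_{-2}=+\sqrt{2-y_{-1}}$. Then $y_i\to-2$ as $i\to-\infty$.

Choose also a backward orbit $z_0=0,z_{-1},z_{-2},\ldots$ converging to the cycle of $y_0$. For a suitable $i_0$, the points $z_{-i_0-qM}$ tend to $y_0$ from alternating sides. Consider the pseudo-orbit

$$0,\ 2,\ y_{-N},\ldots,y_{-1},\ z_{-i_0-qM},\ldots,z_{-1},\ 0,\tag{3}$$

where $N,M\to\infty$ and $M/N$ tends to a positive limit.

The intermediate points of (3) stay away from $0$, and along them $|(f^l)'|\ge \mathrm{const}\cdot2^l$. By shadowing, for $\lambda$ near $2$ the map $\lambda-u^2$ has a backward orbit of $0$ with the same signs, holomorphic in $\lambda$. Its point corresponding to $2$ tends to $(1+\sqrt{1+4\lambda})/2$. This expression equals $\lambda$ at the simple root $\lambda=2$. Hence at some $\lambda_0\to2$ there is a superstable cycle $c_0=0,c_1,\ldots,c_p=0$ that differs from (3) by an amount exponentially small in $N$. Since $p=O(N)$, products along it are asymptotic to products along (3).

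Let $J=N+2$, so that $c_J\to y_0$. Define

$$D_k=\prod_{i=1}^{k-1}(-2c_i),\quad a=D_p,\quad h_k=\prod_{i=0}^{k-1}2(\varepsilon-c_i),\quad \theta_k=\frac{h_k^2}{D_{k+1}},\quad \chi_k=D_k\sum_{j=k}^{p-1}\theta_j,$$

$$T=\sum_{k=1}^{p}\frac1{D_k},\quad m=\sum_{k=0}^{p-1}\theta_k,\quad Z=\sum_{k=1}^p\frac{h_p}{h_k},\quad S=\frac1\varepsilon+\sum_{k=1}^{p-1}\frac{D_k}{a(\varepsilon-c_k)},\quad \Gamma=\sum_{k=1}^{p-1}\frac{\chi_k}{\varepsilon-c_k}.$$

Then $T\to2/3$ and $|a|\asymp4^N2^{qM}$. The sign of $a$ alternates with $M$. Finally, put $r_1=2(\varepsilon+2)>2$ and $r=\prod_{i=0}^{q-1}2(\varepsilon-y_i)$.

**Lemma 1.** *There is a compact interval $I'\subset I$, disjoint from the closure of all points in (3), on which the following hold uniformly for large $N,M$.*

*(a) $0<r<1$, the ratio $\ln r_1/\ln r$ is not constant, and $h_p=r_1^Nr^M(H+o(1))$ with a continuous function $H>0$.*

*(b) $m<0$, $\ |m|\asymp\sum|\theta_k|\asymp h_J^2/|D_J|$, and $|\Gamma|\asymp h_J^2$.*

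*(c) $|S|\asymp1$, and $S$ has a fixed sign. If $h_p\to1$, then $|Z|\asymp1$.*

*Proof.* The polynomial $r$ has a simple zero at $y_0$. We work in a small one-sided neighborhood of $y_0$ where $0<r<1$. The ratio in (a) is analytic and nonzero there and tends to $0$ at $y_0$, so it is not constant on any subinterval.

For $\varepsilon$ away from the points of (3), $|h_k|$ grows like $r_1^k$ up to $k=J$ and then decays like $r^{(k-J)/q}$. We have

$$\theta_k/\theta_{k-1}=-2(\varepsilon-c_{k-1})^2/c_k.$$

Since $r_1^2>4$, the terms $\theta_k$ decay geometrically on both sides of $k=J$. Thus $m/|\theta_J|$ and $\Gamma/h_J^2$ converge to the corresponding sums along the orbit $(y_i)$. Denote the limit of $\theta_{J+i}/|\theta_J|$ by $\tilde\theta_i$. As $\varepsilon\to y_0$, the terms with $i>0$ sum to $O((\varepsilon-y_0)^2)$.

If $y_0<0$, all $\tilde\theta_i$ with $i\le0$ are negative. If $y_0>0$, only $\tilde\theta_{-1}$ and $\tilde\theta_{-2}$ among them are positive. In that case $|y_{-1}|\in(1,\sqrt2)$ and $y_{-2}>\sqrt3$, so at $\varepsilon=y_0$

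$$\tilde\theta_0=-1,\qquad \tilde\theta_{-1}=\frac{y_0}{2(y_0+|y_{-1}|)^2}\le\frac18,\qquad \frac{\tilde\theta_{-2}}{\tilde\theta_{-1}}=\frac{|y_{-1}|}{2(y_{-2}-y_0)^2}<2.$$

In both cases the sum is negative near $y_0$. The limit of $\Gamma/h_J^2$ is $-[2y_0(\varepsilon-y_0)]^{-1}+O(1)$, with the singular term coming from $i=0$. This gives (b) for $\varepsilon$ close to $y_0$.

In the neighborhood so obtained, choose a point $z$ of the backward orbit $(z_i)$. The function $H$ is a convergent product with a simple zero at $z$. The limit of $S$ is

$$\sum_{i\ge0}\big[(f^i)'(z_{-i})(\varepsilon-z_{-i})\big]^{-1},$$

which has a simple pole at $z$. If $h_p\to1$, the two ends of the sum $Z$ give the limit

$$\frac{\varepsilon^2-2}{\varepsilon(\varepsilon-2)(2\varepsilon+3)}+\sum_{i\ge0}\prod_{l=1}^i2(\varepsilon-z_{-l}).\tag{4}$$

We claim that (4) does not vanish at $\varepsilon=z$. There the series terminates and equals $1+2\omega$, with $\omega$ an algebraic integer. Vanishing would give

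$$z^3-3z-1+\omega z(z-2)(2z+3)=0,$$

so $z$ would be an algebraic unit. But $z$ is a root of some $f^i(u)\equiv u^{2^i}\pmod 2$. Hence $2$ divides a power of $z$, a contradiction.

It remains to take $I'$ close to $z$, on the side where $H>0$. ∎

### 2.2. The return map

Put $\ell=|a|^{-1}|m|^{-1/2}$ and introduce the variables

$$u=U/a,\qquad v=\ell V,\qquad \lambda=\lambda_0+\Lambda/(a^2T),\qquad \beta=\ell W/(aZ).$$

**Lemma 2.** *Let $\varepsilon\in I'$. The following estimates hold on any fixed complex polydisc. For $v=\beta=0$, the $p$-th iterate of (2) is $U'=\Lambda-U^2+O(1/a)$, with transverse multiplier $h_p(1+O(1/a))$. If $E=a(h_p-1)$ is bounded, the full $p$-th iterate is*

$$\begin{aligned}U'&=\Lambda-U^2+V^2+O(1/a),\\ V'&=V+a^{-1}\Big[W+V\big(E-U/\varepsilon-(S-1/\varepsilon)U'-eV^2\big)+O(p/a)\Big].\end{aligned}\tag{5}$$

*Here $e=a\ell^2\Gamma$ satisfies $e\to0$ and $p/a=o(e)$.*

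*Proof.* Put $\xi_k=u_k-c_k$ and $\Pi_k=\prod_{i<k}\big(1-\xi_i/(\varepsilon-c_i)\big)$. Equations (2) give, for $k\geq1$,

$$\frac{\xi_k}{D_k}=-\xi_0^2+\sum_{j=0}^{k-1}\frac{\lambda-\lambda_0-v_j^2}{D_{j+1}}-\sum_{j=1}^{k-1}\frac{\xi_j^2}{D_{j+1}},\qquad v_k=h_k\Pi_k\Big(v_0+\beta\sum_{j=1}^k\frac1{h_j\Pi_j}\Big).\tag{6}$$

The sums $\sum|D_k/a|$, $\sum1/|D_k|$ and $a^2\ell^2\sum|\theta_k|$ are bounded. When $h_p\to1$, so is $\sum1/|h_k|$. Induction on $k$ in (6) therefore yields

$$\xi_k=O(D_k/a^2),\qquad \Pi_k=1+O(1/a),\qquad v_k=\ell h_k(V+O(1/a)).$$

The sum containing $\xi_j^2$ is $O(a^{-3})$, which closes the induction. Taking $k=p$ and using $m<0$ gives the first line of (5). The case $v=\beta=0$ needs no assumption on $h_p$.

Subtracting the formulas for $k$ and for $p$, we get

$$\xi_k=\frac{D_kU'}{a^2}+\ell^2\chi_kV^2-(\lambda-\lambda_0)D_k\sum_{j=k}^{p-1}\frac1{D_{j+1}}+O(D_k/a^3).\tag{7}$$

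The last two terms are $O(a^{-2})$. Substitute (7) into

$$\ln\Pi_p=-\sum_{k<p}\xi_k/(\varepsilon-c_k)+O(a^{-2}).$$

Together with (6), this gives the second line of (5). Finally, $|e|\asymp|D_J/a|\asymp2^{-qM}$ by Lemma 1, whereas $p/|a|\asymp p\,4^{-N}2^{-qM}$. ∎

## 3. Terminal points of Feigenbaum critical lines and their renormalization group analysis

### 3.1. One-dimensional facts

We use bounded holomorphic functions on a thin complex neighborhood $\Omega$ of $[-1,1]$. The contractions $u/\alpha$ and $g(u/\alpha)$ send $\Omega$ compactly into itself. The following results are known [9,10].

**F1.** The function $g$ is even and concave on $[-1,1]$, with $g(0)=1$ and $g(u)=\alpha g(g(u/\alpha))$. The linearization

$$\mathcal D\varphi=\alpha\big[\varphi(g(u/\alpha))+g'(g(u/\alpha))\varphi(u/\alpha)\big]$$

is compact. Outside the open unit disc it has only the simple eigenvalues $\delta$, $\alpha$ (translation of $u$) and $1$ (dilation of $u$). On even functions $\alpha$ is absent. Lanford's approximation of $g$ gives $2.5<|\alpha|<2.51$ and $g(1/\alpha)>0.75$, and it gives $2\le|g'|\le2.51$ and $|g''|\le3$ on $[0.75,1]$.

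Lanford treats normalized even functions. The odd parts add the eigenvalues $\alpha^{2-k}$ with $k$ odd. The nonzero spectrum does not depend on $\Omega$, because eigenfunctions extend by their equation.

**F2.** The unstable manifold is a holomorphic family $g_\tau$ with $g_0=g$ and $\alpha g_\tau(g_\tau(u/\alpha))=g_{\delta\tau}(u)$. We scale $\tau$ so that $g_\tau$ is close to $g$ for $|\tau|<2$. For large $j$, the cycle of period $2^j$ is born at $\tau_{j-1}<0$ and is stable until it doubles nondegenerately at $\tau_j=\tau_{j-1}/\delta$. Its multiplier crosses $-1$ with nonzero speed, since the unstable manifold is transverse to the nearby hybrid classes [10].

**F3.** Let $\Lambda_F$ be the accumulation point of a doubling cascade of $\Lambda-U^2$, with any basic period $p_0$. The rescaled return maps at $\Lambda_F$ converge to $g$. The family crosses the stable manifold transversally, with $\tau$ increasing with $\Lambda$.

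Sums along orbits are renormalized by the operator of [3,8],

$$L\varphi(u)=\varphi(u/\alpha)+\varphi(g(u/\alpha)).$$

We need its second eigenvalue to be smaller than $2/\delta=0.428\ldots$

**Lemma 3.** *The operator $L$ has the simple eigenvalue $2$, belonging to the constants. The rest of its spectrum lies in $|\rho|\le0.4$.*

*Proof.* Since $L$ is compact, it suffices to consider $L\varphi=\rho\varphi+\mathrm{const}$ with $\varphi$ nonconstant. If $\varphi$ has a nonzero odd part, its lowest odd Taylor coefficient gives $\rho=\alpha^{-k}$ for some $k\geq 1$.

Otherwise $\varphi=\Phi\circ g$, with $\Phi$ analytic on $[1/\alpha,1]$. Put $\sigma_0(u)=u/\alpha$ and $\sigma_1(u)=g^{-1}(u/\alpha)$, taking the positive branch. Both preserve this interval, and $g\circ\sigma_0=\sigma_1\circ g$. Hence $\psi=\Phi'$ satisfies

$$\rho\psi=\sigma_0'\,\psi\circ\sigma_0+\sigma_1'\,\psi\circ\sigma_1.$$

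By F1, $-0.4\le\sigma_0'\le-0.398$, $\ 0.158\le\sigma_1'\le0.2$, $\ |\sigma_1''|\le0.06$ and $|\sigma_1-\sigma_0|\le1.4$. Write the right side as $(\sigma_0'+\sigma_1')\psi\circ\sigma_0+\sigma_1'(\psi\circ\sigma_1-\psi\circ\sigma_0)$, and also differentiate the equation. In the supremum norm on $[1/\alpha,1]$ we obtain

$$|\rho|\,\|\psi\|\le0.25\|\psi\|+0.28\|\psi'\|,\qquad |\rho|\,\|\psi'\|\le0.06\|\psi\|+0.2\|\psi'\|.$$

Adding twice the second inequality to the first gives $|\rho|\le0.37$. ∎

### 3.2. Limit form of the return maps

Consider holomorphic families $F=(P,\,v+Q)$ in the variables $(u,v)$ and parameters $(t,\beta)$. Call $F$ *symmetric* if $P$ is even and $Q$ is odd under $(v,\beta)\to(-v,-\beta)$, and $P$ is even in $u$ when $v=\beta=0$. After renaming the variables, (5) is a symmetric family close to

$$F^0=(\Lambda_F+t-u^2+v^2,\ v).$$

**Lemma 4.** *Let $F$ be symmetric and close to $F^0$ on a sufficiently large polydisc. There are a unique small shift of $t$ and a unique small correction $\mathrm{const}\cdot v$ to $Q$ after which the following holds. Rescale the iterate of order $p_02^n$ by*

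$$(u,v,t,\beta)\to(\mathrm{const}\cdot u/\alpha^{n},\ v/\delta^{n/2},\ t/\delta^{n},\ \beta/\delta^{3n/2}).$$

*On $\Omega$ times a small fixed polydisc it takes the form*

$$u'=g_{b(t+\gamma v^2)}(u)+o(1),\qquad v'=v+\nu_n\,[\,G+o(1)\,],\tag{8}$$

*where*

$$G=K\beta+Avt+Bv^3,\qquad \nu_n=p_0(2/\delta)^n.$$

*The numbers $b,\gamma,K,A,B$ depend holomorphically on $F$. At $F^0$ we have $b>0$ and $\gamma=1$. If $Q=0$, then $K=A=B=0$. For real $F$, the correction vanishes exactly when the transverse Lyapunov exponent of the Feigenbaum attractor in $v=0$ is zero.*

*Proof.* Let $R$ be the doubling transformation with the above scaling. As in [12], it acts on whole families. Give $v,t,\beta$ the weights $1,2,3$. By F3, finitely many iterations and a weighted shrinking of the polydisc bring $F^0$, and all nearby families, close to the fixed point $(P,Q)=(g,0)$.

The derivative of $R$ at this point is compact. On terms of weight $k$ it acts as $\delta^{-k/2}\mathcal D$ in $P$ and as $\delta^{(1-k)/2}L$ in $Q$. Its leading eigenvalues are listed in the Table; all others lie inside the unit circle.

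**Table.** Leading eigenvalues of the linearized transformation.

| Component | Monomials | Operator | Eigenvalues |
|---|---|---|---|
| $P$ | $1$ | $\mathcal D$ on even functions | $\delta,\ 1$ |
| $P$ | $t,\ v^2$ | $\mathcal D/\delta$ | $1$, twice |
| $Q$ | $v$ | $L$ | $2$ |
| $Q$ | $\beta,\ vt,\ v^3$ | $L/\delta$ | $2/\delta$, three times |

The three neutral directions are tangent to a manifold of fixed points, consisting of the families $(g_{b_1t+b_2v^2},0)$ and their dilations in $u$. The union $\mathcal M$ of their strong stable manifolds is a holomorphic manifold of codimension two [13]. On $\mathcal M$ the convergence is uniformly exponential, and the limit depends holomorphically on the starting point.

The functions $P$ and $\partial_vQ$ at $v=t=\beta=0$ evolve autonomously under $R$, and both expanding eigenvalues belong to this subsystem. So $\mathcal M$ projects into the corresponding manifold of the subsystem. Since the codimensions agree, $\mathcal M$ is locally the preimage of that manifold. By F3 and the Table, the shift and the correction cross $\mathcal M$ transversally. The implicit function theorem determines them, and the first equation of (8) follows.

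On $\mathcal M$ the transverse multiplier over $p_02^n$ steps tends to $1$, so the transverse exponent is zero. For real $F$ this exponent is strictly increasing in the correction. This proves the last assertion.

For the second equation of (8), use the exact relation $Q_{n+1}=\mathcal L_nQ_n$, where

$$\mathcal L_n\varphi=\sqrt\delta\,(\varphi+\varphi\circ F_n)(u/\alpha,\ v/\sqrt\delta,\ t/\delta,\ \beta/\delta^{3/2}).$$

The operators $\mathcal L_n$ converge exponentially in norm. Their limit is triangular with respect to weight, with diagonal blocks $\delta^{(1-k)/2}L$. It has the eigenvector $v$ with eigenvalue $2$, and the eigenvectors $\beta,vt,v^3$ with eigenvalue $2/\delta$. By Lemma 3 the rest of its spectrum lies in $|\rho|\le0.4<2/\delta$.

Since $Q_n$ is bounded, it lies in the decaying subspace of this exponential dichotomy. Thus $Q_n=O((2/\delta+\eta)^n)$ for every $\eta>0$. The terms $(\delta/2)^n(\mathcal L_n-\mathcal L_\infty)Q_n$ are then exponentially small. By variation of constants, $(\delta/2)^nQ_n$ converges to a combination of $\beta,vt,v^3$. The estimates are uniform on a complex neighborhood of $F^0$, so the coefficients are holomorphic. ∎

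### 3.3. Choice of the coupling

Differentiate (8) with respect to $Q$ at $Q=0$. The derivative of $G$ is obtained by summing the perturbation along orbits with $v$ frozen. For the perturbation $v\varphi(u,t)$ this gives

$$\sum_{k<p_02^n}\varphi(u_k,t)=p_02^n\big[\langle\varphi\rangle+\kappa(\varphi)t+o(\delta^{-n})\big],\tag{9}$$

for $u_0$ in the central interval of level $n$ and $\delta^nt$ in a small disc. Here $\langle\varphi\rangle$ is the mean over the Feigenbaum attractor. The bounded linear functional $\kappa$ depends holomorphically on the one-dimensional family.

Clearly $\kappa(t)=1$. Also $\kappa(u')=\kappa(u)$, because the two sums differ by $O(\alpha^{-n})=o((2/\delta)^n)$.

**Lemma 5.** *The quadratic family has a point $\Lambda_F$ with $\kappa(u)\ne0$.*

*Proof.* If $\kappa(u)\neq0$ for the main cascade, there is nothing to prove. Suppose it vanishes. Replace (3) by $0,2,y_{-N},\ldots,y_{-1},y_0=0$, where all square roots are negative. The construction of the superstable cycle and the estimates (6), (7) with $v=\beta=0$ use only expansion, so they remain valid.

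Away from the two ends of the orbit, $D_k\sum_{j\ge k}1/D_{j+1}$ is close to $1/3$. Summing (7) over one return gives

$$\sum_{k<p}u_k=\mathrm{const}+\frac{U+s_NU'}{a}-\frac{p/3+o(p)}{a^2T}\Lambda+O(a^{-2}),$$

with bounded constants $s_N$. The return family is $O(1/a)$-close to the quadratic one, so $\kappa(U)=\kappa(U')=O(1/a)$ for its main cascade. The term containing $\Lambda$ therefore dominates. In the original units, the cascade in this window has $\kappa(u)=-1/3+o(1)\ne0$. ∎

Fix such a $\Lambda_F$ and write $\kappa=\kappa(u)$. In the windows of Section 2, let $\lambda_*$ be the accumulation point corresponding to $\Lambda_F$. It does not depend on $\varepsilon$. By Lemmas 1 and 2, the transverse exponent of its attractor, per return, is continuous on $I'$ and equals

$$\ln h_p+O(1/a)=N\ln r_1+M\ln r+O(1).$$

Choose $\lim M/N$ strictly between two values of $\ln r_1/|\ln r|$ on $I'$. For large $N$ the exponent then changes sign, so it vanishes at some $\varepsilon_*\in I'$. At this coupling $E$ is bounded, (5) holds, and Lemma 4 applies with no correction to $Q$.

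The map $F^0$ depends on $t$ and $v$ only through $t+v^2$. Hence the perturbations $vu$ and $vu'$ each contribute $\kappa$ to both $A$ and $B$ at first order. The perturbations $\beta$ and $v^3$ contribute $1$ to $K$ and to $B$, respectively. The coefficients $K,A,B$ are holomorphic and vanish when $Q=0$, so (5) yields

$$(K,A,B)=a^{-1}\big[(1,\ -S\kappa,\ -S\kappa-e)+O(p/a)\big],\qquad \gamma=1+O(1/a).$$

Choose the parity of $M$ so that $S\kappa/a>0$. Since $e\to0$ and $p/a=o(e)$, for large $N$ we obtain

$$b,\gamma>0,\qquad K\ne0,\qquad A,B<0,\qquad \Delta:=3B-\gamma A<0,\qquad B\ne\gamma A.\tag{10}$$

Setting $t=\beta=0$ in (8) proves part (iii) of the Theorem, with $p_*=pp_0$.

## 4. Bifurcation analysis in the neighborhood of the terminal point

### 4.1. Fold-flip points

Fix a large $j$ and consider the cycle of period $2^j$ of (8), for $\tau=b(t+\gamma v^2)$ near $\tau_j$. Let $\mu(\tau)$ be its multiplier for $g_\tau$. By Cauchy's estimates, the error terms in (8) are small together with their derivatives.

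Since $\mu\ne1$, the periodicity equation for $u$ can be solved for $u$. The equation for $v$, divided by $2^j\nu_n$, becomes $G+o(1)=0$. The Jacobian matrix of the cycle is

$$\begin{pmatrix}\mu(\tau)+o(1)&O(1)\\ o(\nu_n)&1+2^j\nu_n(G_v+o(1))\end{pmatrix}.$$

Its multipliers are therefore $\mu(\tau)+o(1)$ and $1+2^j\nu_n(G_v+o(1))$. After rescaling, the fold-flip equations converge in $C^1$ to

$$\mu(\tau)=-1,\qquad G=0,\qquad G_v=A\tau/b+\Delta v^2=0.$$

By (10), this system has the two real solutions

$$v=\pm\sqrt{-\frac{A\tau_j}{b\Delta}},\qquad t=\frac{3B\tau_j}{b\Delta}<0,\qquad \beta=\frac{2Bv^3}{K}\ne0.\tag{11}$$

They lie in the polydisc because $j$ is large. In the coordinates $(\tau,v,\beta)$ the Jacobian determinant is $\pm2K\Delta v\,\mu'(\tau_j)\ne0$. Hence the solutions persist for all large $n$, and each persists under small changes of $\varepsilon$.

The first two equations define the period-doubling line, parametrized by $v$. Along it $G_v<0$ for $|v|$ larger than the value in (11), and $G_v>0$ for smaller $|v|$. Thus the second multiplier leaves the unit disc at the fold-flip point, and the line of doubling of the stable cycle ends there. Undoing the scaling in (11) proves part (i).

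### 4.2. Feigenbaum lines

The theory of dissipative period-doubling [14] does not apply directly, because the transverse contraction tends to zero at the terminal point. We need a statement uniform in this contraction.

**Lemma 6.** *There are $\sigma,\nu_0>0$ with the following property. Let $0<\nu\le\nu_0$, and let $\varphi,\psi$ be real holomorphic functions of $(u,w,\tau)$ on $\Omega\times\{|w|,|\tau|<1\}$, of norm less than $\sigma$. Then the family*

$$u'=g_\tau(u)+\varphi,\qquad w'=w-\nu(w-\psi)\tag{12}$$

*has a Feigenbaum point $\tau_*=O(\|\varphi\|+\|\psi\|)$, with a constant independent of $\nu$. It depends locally holomorphically on the data.*

*Proof.* We renormalize in three stages.

*Weak contraction.* Use the scaling $(u/\alpha,w/s,\tau/\delta)$ with $s=4.8$. The doubled family again has the form (12), with

$$\nu_{\rm new}=\nu(2-\nu),\qquad \psi_{\rm new}=\frac{s}{2-\nu}\big[(1-\nu)\psi+\psi\circ F\big](u/\alpha,\ w/s,\ \tau/\delta).$$

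The transformation of $(\varphi,\psi)$ is holomorphic, including at $\nu=0$, and fixes $(0,0)$ for every $\nu$. At $\nu=0$ its linearization is compact and triangular. Its diagonal blocks on the monomial $w^i\tau^k$ are

$$s^{-i}\delta^{-k}\mathcal D\ \text{ for }\varphi,\qquad \tfrac12s^{1-i}\delta^{-k}L\ \text{ for }\psi.$$

We have $\delta<s<\delta^2$ and $0.4s<2$. By F1 and Lemma 3, exactly seven eigenvalues have modulus at least one:

- $\delta,1,\alpha,1$, belonging to shifts and dilations of $\tau$ and of $u$;
- $s$ and $s/\delta$, belonging to the changes $w\to w+c$ and $w\to w+c\tau$;
- $1$, with eigenvector $\psi=w$, belonging to a relative change of $\nu$.

After each doubling, make the small change of these seven kinds that removes the corresponding spectral components. It exists by the implicit function theorem, and the doubled map is defined on a slightly larger domain, which leaves room for it.

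The normalized transformation has spectral radius less than one at $\nu=0$. In an adapted norm it therefore contracts $(\varphi,\psi)$ uniformly for small $\nu\le\nu_0$ and small $\sigma$. At each step $\nu$ is multiplied by a factor close to $2$. We stop when $\nu\in[\nu_0/3,\nu_0]$.

*Crossover.* A fixed number of further doublings replaces $1-\nu$ by a power as small as we wish. The errors grow by a bounded factor. If $\sigma$ is small, we arrive at a family $(P,Y)=(g_\tau+\varphi,Y)$ with both $\varphi$ and $Y$ small.

*Strong contraction.* Here we use a nonlinear change of coordinates, in the spirit of [15]. On the monotone branch near $[0.6,1]$, define $\zeta$ by

$$\zeta(P(u,0,\tau),\tau)=Y(u,0,\tau).$$

Its domain contains $\Omega/\alpha$ and $g(\Omega)/\alpha$. Replace $w$ by $w-\zeta(u,\tau)$, double, and rescale $w$ by a large constant $s'$.

Let $(u_1,w_1)$ be the intermediate iterate. The new second component is $s'$ times

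$$Y(u_1,w_1,\tau)-\zeta(P(u_1,w_1,\tau),\tau).$$

This expression vanishes at $w_1=0$, and its $w_1$-derivative is $O(\|Y\|)$. Since $w_1=O(\|Y\|)$, it is $O(\|Y\|^2)$.

The linearized transformation thus annihilates $Y$. It multiplies the $w$-dependent part of $\varphi$ by $O(1/s')$, and its remaining blocks are $\delta^{-k}\mathcal D$. After normalizing the shifts and dilations of $\tau$ and $u$, it is a contraction. The families converge exponentially to $(g_\tau,0)$.

The nested parameter discs shrink to a point $\tau_*$. The normalizing changes are summable, which gives the bound on $\tau_*$ and the ratio $\delta$. The first two stages are finite and the third converges uniformly, so $\tau_*$ is locally holomorphic in the data. ∎

Return to (8) and fix $t=-\gamma v_0^2$, with $v_0\in[v_1,\delta v_1]$ for a small $v_1>0$. As $n$ varies, these values cover all small negative $\lambda-\lambda_*$. At

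$$\beta_0=(\gamma A-B)v_0^3/K$$

the function $G$ has the simple root $v_0$, with $G_v=\Delta v_0^2<0$. Let $v(\beta)$ be its continuation. Since $K\gamma v_0\ne0$, the quantity $\tau=b(t+\gamma v(\beta)^2)$ can replace $\beta$ as the parameter.

Put $v=v(\beta)+\eta w$ and perform $k$ more doublings, rescaling only $u$ and $\tau$. The result has the form (12), with

$$\nu=2^k\nu_n|\Delta|v_0^2,\qquad \varphi=O(\delta^k\eta)+o(1),\qquad \psi=O(\delta^{-k}+\eta)+o(1).$$

Take $k$ large, then $\eta$ small, then $n$ large. Lemma 6 gives a Feigenbaum point at $\beta=\beta_0+o(1)$, locally analytic in $t$.

These local arcs fit together. At every stage of Lemma 6, the equations for cycles of bounded period are a small perturbation of those for $g_\tau$ and $w=0$; in the first stage the $w$-equation is divided by $\nu$. By F2, the cycle born at one doubling therefore continues uniquely to the doubling seen at the next level. So the Feigenbaum point is the limit of the cascade issuing from a definite cycle, and it does not depend on the coordinates chosen.

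At bounded levels above $n$, the doublings of this cascade solve the equations $\tau=\tau_j$, $G=0$ of Section 4.1, up to $o(1)$. They thus lie on the lines that end at the fold-flip points.

Undoing the scaling of (8), we obtain the analytic line

$$\beta=\frac{\gamma A-B}{K}\,\Big(\frac{|t|}{\gamma}\Big)^{3/2}(1+o(1)),\qquad t\uparrow0.$$

Its coefficient is nonzero by (10). The second line is its mirror image under $\beta\to-\beta$. This proves part (ii) and completes the proof of the Theorem. ∎

## 5. Conclusions

For a dense set of couplings in $(-1,1)$, an interval containing all the values examined in [1], the system of two non-identical logistic maps has an infinite cascade of fold-flip points. The cascade converges to the common end of two Feigenbaum lines, which form a semicubical cusp. The cusp lies on the line of symmetry, while the fold-flip points and the critical lines lie in the region of non-identical subsystems.

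The dynamics near this point is described by the Feigenbaum family together with a slow cubic drift (8). The phase variables scale with $\alpha$ and $\delta^{1/2}$, and the parameters with $\delta$ and $\delta^{3/2}$. Per quadrupling of the period the parameter factors are $\delta^2\approx21.8$ and $\delta^3\approx101.8$, in contrast to the C-type values $4.19$ and $92.4$ [2].

The infinite cascade has been obtained at specially selected couplings, in windows of long period. Whether the sequence computed in [1] at $\varepsilon=0.4$ converges to a C-type point remains open.

## References

1. A.P. Kuznetsov, I.R. Sataev, J.V. Sedova, Regular and Chaotic Dynamics **13** (2008) 9-18; arXiv:0705.1900.

2. S.P. Kuznetsov, I.R. Sataev, Physica **D101** (1997) 249-269.

3. S.P. Kuznetsov, A.A. Mailybaev, I.R. Sataev, Journal of Statistical Physics **130** (2008) 599-616.

4. D.V. Savin, A.P. Kuznetsov, A.V. Savin, U. Feudel, Different types of critical behavior in conservatively coupled Hénon maps, arXiv:1302.5354.

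5. A. Burbanks, A. Osbaldestin, Existence of the FS-type renormalisation fixed point for unidirectionally-coupled pairs of maps, Journal of Physics **A56** (2023).

6. Z. Rahman, M. Pickett, A. Burbanks, Existence of the C-type renormalisation two-cycle, arXiv:2606.06274.

7. S.-Y. Kim, H. Kook, Physical Review **A46** (1992) R4467.

8. S.-Y. Kim, H. Kook, Physical Review **E48** (1993) 785.

9. O.E. Lanford III, Bulletin of the American Mathematical Society **6** (1982) 427-434.

10. M. Lyubich, Annals of Mathematics **149** (1999) 319-420.

11. J.-P. Eckmann, H. Epstein, Communications in Mathematical Physics **101** (1985) 283-289.

12. J.-P. Eckmann, P. Wittwer, Journal of Statistical Physics **46** (1987) 455-475.

13. M.W. Hirsch, C.C. Pugh, M. Shub, Invariant Manifolds (Springer, Berlin, 1977).

14. P. Collet, J.-P. Eckmann, H. Koch, Journal of Statistical Physics **25** (1981) 1-14.

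15. A. de Carvalho, M. Lyubich, M. Martens, Journal of Statistical Physics **121** (2005) 611-669.
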